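# Finite Sample Inference on Linear Trend Slopes and Their Ratios When the Persistence of the Errors Is Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper obtains tests and confidence sets for linear trend slopes, and for linear restrictions on ratios of slopes, that keep their level wherever the errors lie between white noise and a random walk. They use Student and $F$ critical values and need no pretest. For Gaussian errors the level is guaranteed at every sample size and for slopes of every magnitude. The admissible errors form nonparametric classes that contain near unit roots, fractional integration, random walks hidden in noise, and cointegration of any rank. The univariate result also allows arbitrary changes in variance. It rests on a new inequality: Student's $t$-test is conservative for every Gaussian vector with nonpositive correlations. For every error process with stationary increments in the univariate class, the interval has expected length at most of order $\log(1/\alpha)$ times that of the interval based on the true covariance. No valid interval can improve this order. A corresponding power bound holds for systems. The level guarantees extend, uniformly in large samples, to non-Gaussian linear processes with short run dynamics.

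## 1 Introduction

This paper studies inference on trend slopes and their ratios when it is not known how persistent the fluctuations around the trends are. The starting point is Vogelsang (2026), who develops tests of linear restrictions on trend ratios, such as equality of observed and modeled amplification ratios in the atmosphere. His theory needs slopes that are not too small and errors that satisfy a stationary functional central limit theorem. Persistence is the condition that produces over-rejections in his simulations: with autoregressive roots no larger than 0.9, a nominal 5% test rejects up to 16% of the time. For a single ratio, the method of Fieller (1954) removes the condition on the slopes (Vogelsang and Nawaz 2017). It does not remove the condition on the errors.

Robustness to persistence has long been a central problem in trend testing. Canjels and Watson (1997), Vogelsang (1998), Bunzel and Vogelsang (2005), Harvey, Leybourne and Taylor (2007) and Perron and Yabu (2009) give procedures for errors that may be $I(0)$ or $I(1)$. Xu (2016) treats systems. Their justification is asymptotic, with the errors either held fixed or local to a unit root. Elliott (2020) controls size numerically over the local-to-unity family. Pötscher and Preinerstorfer (2018) give conditions under which size-controlling critical values exist and can be computed. They also show that many trend tests in use have severely distorted size (Pötscher and Preinerstorfer 2019). Changing variances cause further trouble for fixed-$b$ tests (Casini 2024). To my knowledge, no earlier trend test has been proved to control size over a nonparametric class running from $I(0)$ to $I(1)$ while retaining the optimal rate at each stationary-increment member of the class.

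There are four results here.

1. Student's $t$-test is conservative under arbitrary heteroskedasticity and arbitrary nonpositive correlation. It follows that the $t$-test on subsample trend slopes is valid in finite samples for all Gaussian errors with nonpositively correlated increments.
2. For systems, a Wald statistic built from sine transforms of the increments is bounded by an $F$ distribution. This gives finite sample tests of any linear restriction on trend ratios, for all slopes.
3. The procedures attain the generalized least squares (GLS) rate process by process. The unavoidable cost of not knowing the persistence is a factor of order $\log(1/\alpha)$ in length.
4. The level guarantees hold uniformly in large samples without Gaussianity and with general short run dynamics.

The first result builds on Bakirov and Székely (2006), who proved the inequality for independent observations. Ibragimov and Müller (2010) turned it into a method for asymptotically independent group estimators. Skrobotov (2022) proposed that method for trend slopes with $I(0)$ or $I(1)$ errors, so the grouped statistic used below is not new. In those two cases the group slopes are asymptotically independent. For near unit roots, fractional integration or a random walk hidden in noise they are not, and the new inequality covers this gap.

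The second result uses low-frequency transforms in the manner of Müller and Watson (2008) and Sun (2011), with the sine tapers of Riedel and Sidorenko (1995). Müller and Watson (2022) control size over mixtures of covariance functions, for a mean, through conditions that are checked numerically. Here the required inequality is proved for all sample sizes.

Section 2 describes the model and the estimators. Section 3 treats one slope or ratio, and Section 4 treats restrictions across ratios. Section 5 gives upper and lower bounds on power. Section 6 drops Gaussianity. Section 7 discusses use in practice, Section 8 concludes, and the proofs are in an appendix.

## 2 The Model and Estimation

### 2.1 Statistical Model and Assumptions

There are $n$ pairs of series
$$
y_{1t}^{(i)}=\mu_1^{(i)}+\beta_1^{(i)}t+u_{1t}^{(i)},\qquad y_{2t}^{(i)}=\mu_2^{(i)}+\beta_2^{(i)}t+u_{2t}^{(i)},\qquad t=1,\dots,T.
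$$
Stack them, numerators first, as $y_t=\mu+\beta t+U_t\in\mathbb R^{2n}$. For $\theta\in\mathbb R^n$ put $A_\theta=[I_n,-\operatorname{diag}(\theta)]$. Call $\theta$ a *ratio vector* if $A_\theta\beta=0$. This means $\theta^{(i)}=\beta_1^{(i)}/\beta_2^{(i)}$ when the denominators are nonzero, and it remains meaningful when all slopes vanish. The hypothesis of interest is
$$
H_0:\ \text{some ratio vector satisfies } R\theta=r. \tag{1}
$$

At a ratio vector, $A_\theta y_t$ has zero slope and errors $\epsilon_{\theta t}=A_\theta U_t$. It is therefore enough to study a generic $m$-vector series
$$
x_t=\mu_x+\delta t+e_t,\qquad z_t=x_{t+1}-x_t=\delta+v_t,\qquad v_t=e_{t+1}-e_t .
$$
All assumptions concern the increments $v_t$. Some restriction is needed, because perfectly correlated increments would be indistinguishable from a slope.

**Assumption 1** ($m=1$). *The increments are jointly Gaussian with mean zero, and $Ev_sv_t\le0$ for $s\ne t$.*

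This says that the errors show no more persistence than a random walk. It does not require stationarity. It holds in each of the following cases, and for any sum of independent errors of these types.

- The errors are independent, or a random walk, with arbitrary time-varying variances.
- The errors are stationary with an autocovariance function that is convex on $\{0,1,2,\dots\}$.
- The errors are AR(1) with root $\rho\in[0,1]$ and nondecreasing variance $V_t$. This covers both zero and stationary initial values. Indeed, for $s<t$,
$$Ev_sv_t=-(1-\rho)\rho^{t-s-1}(V_{s+1}-\rho V_s).$$
- The errors are fractionally integrated of order $d\in[0,1]$, with stationary increments.

For systems, let $\gamma_k(\rho)$ be the autocovariances of the increments of a stationary AR(1) with unit innovation variance:
$$
\gamma_0(\rho)=\frac2{1+\rho},\qquad \gamma_k(\rho)=-\frac{1-\rho}{1+\rho}\,\rho^{k-1}\quad(k\ge1).
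$$
The value $\rho=0$ gives white noise errors and $\rho=1$ gives a random walk.

**Assumption 2.** *The increments form a stationary Gaussian sequence with mean zero. Their autocovariances $\Gamma_k=Ev_tv_{t+k}'$ satisfy*
$$
\tfrac12(\Gamma_k+\Gamma_k')=\int_{[0,1]}\gamma_k(\rho)\,H(d\rho),\qquad k\ge0,
$$
*where $H$ is a finite measure with positive semidefinite matrix values and $H([0,1])$ is nonsingular.*

The measure $H$ is unknown, and no condition is placed on the lead-lag part $\Gamma_k-\Gamma_k'$. The assumption holds if $e_t=\Lambda F_t$, where $\Lambda$ has full row rank and $F_t$ consists of any number of independent stationary AR(1) processes with nonnegative roots, random walks, and fractional processes with $0<d<1$. For the fractional case, note that the autocovariances of the increments are proportional to $-\int_0^1\rho^{k+d-2}(1-\rho)^{2-2d}d\rho$ for $k\geq1$. Thus every cointegration rank is allowed, as is every degree of near cointegration.

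The assumption also holds for $\epsilon_{\theta t}$ in the stationary version of the serially correlated null design of Vogelsang (2026). There the two components are independent. Their autocovariances are, to two decimals, $0.47(0.3)^k+1.33(0.7)^k$ and $0.42(0.5)^k+4.35(0.9)^k$.

### 2.2 Estimation of the Trend Slopes

For a scalar series, take $K\ge2$ consecutive groups of $G=\lfloor T/K\rfloor\ge2$ observations. Let $\widehat\delta_j$ be the least squares slope from regressing $x_t$ on $(1,t)$ in group $j$. Summation by parts gives
$$
\widehat\delta_j=\sum_{t=1}^{G-1}w_t\,z_{(j-1)G+t},\qquad w_t=\frac{6t(G-t)}{G^3-G}\ge0,\qquad\sum_t w_t=1. \tag{2}
$$
Let $\overline\delta$ and $S^2$ be the sample mean and the sample variance (with divisor $K-1$) of the $\widehat\delta_j$.

For a vector series, use the orthonormal vectors $\phi_j(t)=\sqrt{2/T}\sin(\pi jt/T)$, $t=1,\dots,T-1$. Put $h_j=\phi_j/\sum_t\phi_1(t)$. For an integer $1\le\nu\le(T-1)/2$, define
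$$
\widetilde\delta=\sum_t h_1(t)z_t,\qquad \xi_j=\sum_t h_{2j}(t)z_t,\qquad \widetilde V=\frac1\nu\sum_{j=1}^\nu\xi_j\xi_j'. \tag{3}
$$
The estimator $\widetilde\delta$ is unbiased. The $\xi_j$ do not depend on $\delta$, because each $h_{2j}$ sums to zero.

## 3 Testing a Single Slope or Ratio

Let $t_{k,\alpha}$ be the two-sided level $\alpha$ critical value of Student's distribution with $k$ degrees of freedom. The theorem of Bakirov and Székely (2006), in the form given by Ibragimov and Müller (2010, Theorem 1), states the following. Suppose $X_1,\dots,X_K$ are independent Gaussian variables with common mean $\delta$ and arbitrary variances. Let $\overline X$ and $S_X^2$ be their sample mean and variance. If $K\ge2$ and $\alpha\le2\Phi(-\sqrt3)=0.083\ldots$, then
$$
P\big(|\overline X-\delta|>t_{K-1,\alpha}S_X/\sqrt K\big)\le\alpha. \tag{4}
$$

**Theorem 1.** *Let $X\in\mathbb R^K$ be Gaussian with common mean $\delta$ and $\operatorname{Cov}(X_i,X_j)\le0$ for $i\neq j$. There is a nonrandom doubly stochastic matrix $Q$ such that $QX$ has independent coordinates. For every realization, $QX$ has the same sample mean as $X$ and no larger sample variance. In particular, (4) holds for $X$ whenever $\alpha\le2\Phi(-\sqrt3)$.*

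The matrix $Q$ depends on the unknown covariance, but it appears only in the proof. The sign condition cannot be relaxed to a small positive bound, since any positive equicorrelation makes the test over-reject.

Define
$$
\mathcal I_\alpha=\overline\delta\pm t_{K-1,\alpha}S/\sqrt K .
$$
Let $\mathcal C^{(i)}_\alpha$ be the set of real $\vartheta$ for which the interval $\mathcal I_\alpha$, computed from $y_{1t}^{(i)}-\vartheta y_{2t}^{(i)}$, contains zero. This is a Fieller set, found by solving a quadratic inequality.

**Theorem 2.** *Let $\alpha\le0.08$, $K\ge2$ and $T\ge2K$.*

*(i) Under Assumption 1, $P(\delta\in\mathcal I_\alpha)\ge1-\alpha$. Equality holds both for i.i.d. Gaussian errors and for a random walk with i.i.d. Gaussian increments.*

*(ii) Let $\theta$ be a ratio vector, and suppose that each component of $\epsilon_{\theta t}$ satisfies Assumption 1. Then $P(\theta^{(i)}\in\mathcal C_\alpha^{(i)})\ge1-\alpha$ for every $i$. If $R\theta=r$, the probability that no point of $\prod_i\mathcal C^{(i)}_{\alpha/n}$ satisfies the restriction is at most $\alpha$.*

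Part (ii) places no condition on the magnitude of the slopes or on the dependence across pairs. For two pairs, equality of the ratios is rejected when the two Fieller sets are disjoint.

The theorem extends by conditioning to Gaussian scale mixtures. One example is a random walk plus noise with independent Student or symmetric stable shocks. Another is noise plus Gaussian level shifts at independent random dates.

Theorem 1 also applies outside trend models. Suppose a Gaussian series has autocovariances $\int_{[0,\bar\rho]}\rho^kH(d\rho)$ with $\bar\rho<1$. Its quasi-differences with coefficient $\bar\rho$ have autocovariances $\int\rho^{k-1}(\rho-\bar\rho)(1-\rho\bar\rho)H(d\rho)\le0$ for $k\ge1$. Their batch means therefore give a finite sample $t$-test for the mean.

## 4 Testing Linear Restrictions Across Trend Ratios

The Bonferroni test of Theorem 2 ignores correlation across pairs. That is costly when the pairs share persistent components, as different measurements of the same atmosphere do. The following Wald statistic uses this correlation:
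$$
W=(\widetilde\delta-\delta)'\widetilde V^{-1}(\widetilde\delta-\delta).
$$
Put $\nu'=\nu-m(m-1)/2$. If every $\Gamma_k$ is known to be symmetric, take $\nu'=\nu$ instead. Assume $\nu'\ge m$, and let
$$
c_\alpha=\frac{m\nu}{\nu'-m+1}\,F_{m,\nu'-m+1}(\alpha), \tag{5}
$$
where $F_{a,b}(\alpha)$ is the upper $\alpha$ quantile of the $F$ distribution.

To test (1), compute $\widetilde\beta$ and $\widetilde V$ from $y_t$ by (3), and set
$$
W(\theta)=\sup_{a\in\mathbb R^n}\frac{(a'A_\theta\widetilde\beta)^2}{a'A_\theta\widetilde VA_\theta'a},
$$
with $0/0=0$. This is the usual quadratic form whenever $A_\theta\widetilde VA_\theta'$ is invertible. The test rejects if
$$
\inf_{\theta:\,R\theta=r}W(\theta)>c_\alpha,\qquad\text{with } m=n \text{ in (5)}. \tag{6}
$$
This is the projection principle of Anderson and Rubin (1949) and Dufour (1997).

**Theorem 3.** *Let $\alpha\in(0,1)$.*

*(i) Under Assumption 2, $P(W>c_\alpha)\le\alpha$ for every $T\ge2\nu+1$. When $\nu'=\nu$, equality holds for a Gaussian random walk.*

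*(ii) Suppose that $R\theta=r$ for a ratio vector $\theta$ and that $\epsilon_{\theta t}$ satisfies Assumption 2. Then the test (6) rejects with probability at most $\alpha$, whatever the slopes are.*

Thus the random walk is exactly least favorable among all time-reversible systems in the class. Arbitrary lead-lag effects cost at most $m(m-1)/2$ degrees of freedom. For equality of two ratios, the infimum in (6) is over one scalar, and the critical value is $2\nu F_{2,\nu-2}(\alpha)/(\nu-2)$.

## 5 Power and the Cost of Unknown Persistence

The GLS standard error of a slope is of order $T^{-3/2}$ for white noise and of order $T^{-1/2}$ for a random walk. A test can be valid in both cases and still be useless in the first. The $t$-test on first differences is an example. The next theorem shows that the procedures above follow the GLS standard error through the entire range.

For a scalar series, let $\sigma_*$ be the standard deviation of the GLS slope when the error covariance is known and the intercept is unknown. For the system, let $V_*$ be the corresponding covariance matrix. Define
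$$
d=\inf\Big\{\big[(\beta-\beta^0)'V_*^{-1}(\beta-\beta^0)\big]^{1/2}:\ A_\theta\beta^0=0\text{ for some }\theta\text{ with }R\theta=r\Big\}.
$$

**Theorem 4.**

*Case 1 (one series): Suppose that the increments form a stationary sequence satisfying Assumption 1. For $\alpha\le0.08$, $K\geq2$ and $T\ge2K$,*
$$
E\,\mathrm{length}(\mathcal I_\alpha)\le2t_{K-1,\alpha}\Big(\frac{54K^3}{K-1}\Big)^{1/2}\sigma_* .
$$
*With $K=\lceil\log(1/\alpha)\rceil+1$, this is at most $100\log^{3/2}(1/\alpha)\,\sigma_*$.*

*Case 2 (systems): Suppose that $U_t$ satisfies Assumption 2 with symmetric $\Gamma_k$. Then the test (6) rejects with probability at least*
$$
1-\frac{8\pi^2n(1+4\nu^2c_\alpha)}{d^2}.
$$

The constants are crude, but they do not depend on $T$, on the slopes or on the error process.

In Case 2, the Neyman–Pearson lemma bounds the power of any level $\alpha$ test based on the increments by $\Phi(d-\Phi^{-1}(1-\alpha))$, even if the covariance is known. So the test (6) is consistent along every sequence of models and alternatives along which such an infeasible test is consistent. This includes sequences in which slopes shrink, roots approach one, or the cointegration rank changes.

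In Case 1, the infeasible GLS interval has length of order $\log^{1/2}(1/\alpha)\,\sigma_*$. The extra factor $\log(1/\alpha)$ cannot be removed, even if validity is required only for a random walk plus noise. Let $P_{\delta,\tau}$ be the law of
$$
x_t=\delta t+\eta_t+\tau\sum_{s\le t}\zeta_s,
$$
where all $\eta_t$ and $\zeta_t$ are independent standard normal. These errors satisfy Assumptions 1 and 2. Under $P_{0,0}$ the least squares slope $\widehat\delta$ is the GLS slope, and $\sigma_*^2=12/(T^3-T)$.

**Theorem 5.**

*(i) Let $T\ge2$ and $\alpha<1/2$. Let $\mathcal C$ be any confidence set for $\delta$ with coverage at least $1-\alpha$ under every $P_{\delta,\tau}$. Then*
$$
P_{0,0}(b\sigma_*\notin\mathcal C)\le\alpha\exp(2.4|b|^{2/3})\qquad\text{for all real } b.
$$
*The expected Lebesgue measure of $\mathcal C$ under $P_{0,0}$ is at least $\tfrac14\log^{3/2}(1/(2\alpha))\,\sigma_*$.*

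*(ii) Consider a sequence of tests of $\delta=0$ that, under $P_{0,0}$, agree with probability tending to one with the efficient test $|\widehat\delta|>\Phi^{-1}(1-\alpha/2)\sigma_*$. Their largest rejection probability over $\{P_{0,\tau}:\tau\ge0\}$ tends to one.*

Theorems 4 and 5 identify the cost of unknown persistence up to absolute constants. Part (ii) uses a contiguity argument in the spirit of Müller (2008). It applies to least squares tests with a consistent long run variance estimator, and to procedures that switch to the efficient test when the data look stationary. The lower bound carries over to ratios by taking a denominator series without noise.

## 6 Non-Gaussian Errors and Short Run Dynamics

Many familiar models have increments that are positively correlated at short lags. In large samples this does not matter, and neither does Gaussianity.

**Assumption 3.** *The increments are $v_t=\sum_{j\in\mathbb Z}\Psi_j\varepsilon_{t-j}$ with $\sum_j\|\Psi_j\|^2<\infty$. The vectors $\varepsilon_t$ are independent, with mean zero and identity covariance, and $E|c'\varepsilon_t|^3\le\kappa|c|^3$ for all $c$. For every $a\in\mathbb R^m$, the spectral density $f_a$ of $a'v_t$ satisfies*
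$$
|f_a(\lambda)-f_a^0(\lambda)|\le\kappa|\lambda|f_a^0(\lambda),\qquad|\lambda|\le\pi. \tag{7}
$$
*Here $f_a^0$ is the spectral density of $a'v^0_t$ for a reference sequence $v_t^0$. For $W$, the reference sequence satisfies Assumption 2. For $\mathcal I_\alpha$, it is nonzero and stationary and satisfies Assumption 1.*

Condition (7) holds for any scalar reference process passed through a filter $C(L)$ with $\sum_j|j||C_j|<\infty$ and $C(1)\ne0$. It also holds for the usual cointegrated systems
$$
v_t=[\Psi+(1-L)\Psi^*(L)]\varepsilon_t ,
$$
provided $\sum_j(1+|j|)\|\Psi_j^*\|<\infty$ and $\Psi\Psi'+\Psi^*(1)\Psi^*(1)'$ is nonsingular. The last condition says only that no combination of the errors is over-differenced.

To check this, take $2\pi f_a^0=|\Psi'a|^2+|1-e^{i\lambda}|^2|\Psi^*(1)'a|^2$, which corresponds to a random walk plus noise. This is bounded below by a multiple of $|\Psi'a|^2+\lambda^2|a|^2$. Its difference from $2\pi f_a$ is $O(\lambda^2|a||\Psi'a|+|\lambda|^3|a|^2)$, and (7) follows. The constant $\kappa$ stays bounded as $\Psi$ loses rank, as long as the two conditions above hold uniformly. The case $\Psi=0$ gives stationary errors.

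**Theorem 6.** *Fix $\kappa$, $K$, $\nu$ and $m$. With suprema taken over all processes satisfying Assumption 3,*
$$
\limsup_{T\to\infty}\ \sup P(\delta\notin\mathcal I_\alpha)\le\alpha\quad(\alpha\le0.08),\qquad
\limsup_{T\to\infty}\ \sup P(W>c_\alpha)\le\alpha\quad(0<\alpha<1).
$$
*The ratio tests of Theorems 2 and 3 therefore have asymptotic size at most $\alpha$, uniformly over the slopes and over errors $\epsilon_{\theta t}$ in this class.*

## 7 Practical Recommendations

Robustness to a possible unit root is expensive when the errors are in fact white noise. The table gives the limit, as $T\to\infty$, of the expected length of $\mathcal I_{0.05}$ divided by the length of the infeasible GLS interval. Put $e_K=E[\chi^2_{K-1}/(K-1)]^{1/2}$, the mean of the square root. By (2), the two rows equal $t_{K-1,0.05}e_K/1.96$ multiplied by $K$ and by $\sqrt{6/5}$, respectively.

| $K$ | 3 | 4 | 6 | 8 |
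|---|---|---|---|---|
| White noise | 5.8 | 6.0 | 7.5 | 9.3 |
| Random walk | 2.1 | 1.6 | 1.4 | 1.3 |

The choice $K=4$ is a reasonable default at the 5% level. For restrictions across ratios, the Bonferroni test of Theorem 2 is the safer one when variances may change over time. The test (6) is preferable when the pairs are strongly correlated.

The fixed-$b$ tests of Vogelsang (2026) remain much more powerful when weak dependence can be taken for granted. Reporting both kinds of test shows which rejections depend on that assumption.

## 8 Conclusion

Trend slopes and their ratios admit finite sample inference with standard critical values over nonparametric classes of errors that extend from white noise to the random walk. The procedures attain the GLS rate without estimating the degree of persistence. For a single slope, their loss is of the smallest possible order in the significance level.

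Three limits should be noted. The classes exclude errors that are more persistent than a random walk at low frequencies, as well as over-differenced errors. The best constant at a fixed level such as 5% is not determined here. Finally, the test (6) uses $n$ numerator degrees of freedom, so it is conservative for a smaller number of restrictions when the slopes are large.

## 9 Appendix: Proofs of Theorems

Four lemmas are given first. The symbol $\preceq$ denotes the positive semidefinite order. Weight sequences are extended by zero outside their support, $L$ is the shift, and $\Delta=1-L$. The norm $\|\cdot\|$ without a subscript is Euclidean.

**Lemma 1.** *Let $\Sigma$ be a covariance matrix with nonpositive off-diagonal entries. Then $Q\Sigma Q'$ is diagonal for some doubly stochastic $Q$.*

**Proof:** Consider the doubly stochastic matrices $Q$ for which $Q\Sigma Q'$ has nonpositive off-diagonal entries. They form a compact set containing the identity. Choose $Q$ in this set to minimize $\operatorname{tr}(Q\Sigma Q')$. Let $X$ have covariance $\Sigma$, and put $Y=QX$.

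Suppose that $\operatorname{Cov}(Y_i,Y_j)<0$ for some $i\ne j$. Replace these two coordinates by
$$
(1-\epsilon)Y_i+\epsilon Y_j,\qquad\epsilon Y_i+(1-\epsilon)Y_j .
$$
This is the elementary averaging step of majorization theory (Hardy, Littlewood and Pólya 1934). It multiplies $Q$ on the left by a doubly stochastic matrix.

For small $\epsilon>0$ the two new coordinates still have negative covariance. Their covariances with any other coordinate are convex combinations of nonpositive numbers. So the new matrix belongs to the set. The trace falls by $2\epsilon(1-\epsilon)\operatorname{Var}(Y_i-Y_j)$, which is positive because $\operatorname{Var}(Y_i-Y_j)\ge-2\operatorname{Cov}(Y_i,Y_j)$. This contradicts minimality. ∎

**Lemma 2.** *Let $\Omega_\rho=[\gamma_{|s-t|}(\rho)]_{s,t=1}^{T-1}$ with $0\le\rho\le1$. For every $h\in\mathbb R^{T-1}$ with $\sum_th_t=0$,*
$$
h'\Omega_\rho h\ge(\phi_1'\Omega_\rho\phi_1)\,\|h\|^2 .
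$$

**Proof:** For $\rho=1$ the matrix is the identity, so let $\rho<1$. Let $\nabla$ be the $(T-1)\times T$ differencing matrix, and let $\Sigma_\rho$ be the covariance matrix of $T$ observations from the stationary AR(1). Then $\Omega_\rho=\nabla\Sigma_\rho\nabla'$ and
$$
y'\Sigma_\rho^{-1}y=(1-\rho)^2\|y\|^2+\rho\|\nabla y\|^2+\rho(1-\rho)(y_1^2+y_T^2). \tag{8}
$$
The smallest eigenvalue of $\nabla\nabla'$ is $\omega^2=4\sin^2(\pi/(2T))$, with eigenvector $\phi_1$. Put $q=\rho+(1-\rho)^2/\omega^2$.

Dropping the last term in (8) gives $\Sigma_\rho\preceq[(1-\rho)^2I+\rho\nabla'\nabla]^{-1}$. The vector $\nabla'\phi_1$ is an eigenvector of $\nabla'\nabla$ with eigenvalue $\omega^2$, and its squared norm is $\omega^2$. Hence $\phi_1'\Omega_\rho\phi_1\le1/q$.

Since $h$ sums to zero, $h=\nabla y$ for a vector $y$ with $y_1=y_T=0$. For this $y$ the last term in (8) vanishes. Also $\|y\|^2\le\|h\|^2/\omega^2$, because $\|h\|^2$ is the quadratic form of $\nabla\nabla'$ at $(y_1,\dots,y_{T-1})$. Thus $y'\Sigma_\rho^{-1}y\le q\|h\|^2$. By the Cauchy–Schwarz inequality,
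$$
\|h\|^4=(h'\nabla y)^2\le(h'\Omega_\rho h)(y'\Sigma_\rho^{-1}y)\le q\|h\|^2\,h'\Omega_\rho h .
$$
Therefore $h'\Omega_\rho h\ge\|h\|^2/q$. ∎

**Lemma 3.** *Let $Z,Y_1,\dots,Y_\nu$ be jointly Gaussian $m$-vectors with mean zero. Suppose that:*

*(a) $V=\operatorname{Var}(Z)$ is nonsingular;*

*(b) the covariance matrix of $(Y_1',\dots,Y_\nu')'$ is at least $I_\nu\otimes V$;*

*(c) each $\operatorname{Cov}(Z,Y_j)$ is skew-symmetric.*

*Let $\nu'=\nu-m(m-1)/2$, or $\nu'=\nu$ if the matrices in (c) vanish. If $\nu'\ge m$, then $Z'(\sum_jY_jY_j')^{-1}Z$ is stochastically no larger than a ratio $\chi_m^2/\chi^2_{\nu'-m+1}$ of independent chi-square variables.*

**Proof:** The statistic and the conditions are invariant under a common nonsingular transformation, so take $V=I$.

The linear map $a\mapsto\sum_ja_j\operatorname{Cov}(Z,Y_j)$ takes values in the skew-symmetric matrices. Its kernel therefore has dimension at least $\nu'$. An orthogonal transformation of the index $j$ preserves (b) and $\sum_jY_jY_j'$. After such a transformation, $Y_1,\dots,Y_{\nu'}$ are jointly independent of $Z$. Deleting the remaining $Y_j$ can only increase the statistic.

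Let $Y$ be the $\nu'\times m$ matrix with the retained vectors as rows. By (b), we may write $Y=\Xi+\Upsilon$, where $\Xi$ has independent standard normal entries and $\Xi,\Upsilon,Z$ are independent. Condition on $Z$ and $\Upsilon$, and rotate the coordinates so that $Z$ lies along the first axis. Then
$$
Z'(Y'Y)^{-1}Z=\|Z\|^2/\|\Pi Y_{\cdot1}\|^2,
$$
where $\Pi$ projects onto the orthogonal complement of the other $m-1$ columns of $Y$. Given these columns, the denominator is noncentral chi-square with $\nu'-m+1$ degrees of freedom. It is stochastically at least as large as the central chi-square. ∎

**Lemma 4.** *Let $v_t$ be stationary, and suppose that $N_k=-\frac12(\Gamma_k+\Gamma_k')\succeq0$ for $k\ge1$. Then $N_\infty=\frac12\Gamma_0-\sum_{k\ge1}N_k\succeq0$. Put*
$$
V_T=T^{-3}\sum_{1\le k\le\infty}\min(k,T)^2N_k .
$$
*For scalar weights $h$ supported on $\{1,\dots,T-1\}$:*

*(a) $\operatorname{Var}(\sum_th_tv_t)\preceq T^3\|\Delta h\|^2V_T$;*

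*(b) $\operatorname{Var}(\sum_t\Delta h_t\,v_t)\preceq2T^3\|\Delta h\|_\infty\|\Delta^2h\|_1V_T$;*

*(c) if $\sum_th_t=1$, then $\operatorname{Var}(\sum_th_tv_t)\succeq V_T$.*

*If all $\Gamma_k$ are symmetric, the GLS covariance matrix also satisfies $V_*\succeq V_T$.*

**Proof:** For each $p$,
$$
p^{-1}\operatorname{Var}\Big(\sum_{t\le p}v_t\Big)=\Gamma_0-2\sum_{k<p}(1-k/p)N_k\succeq0.
$$
Letting $p\to\infty$ gives $N_\infty\succeq0$. Expanding the variance shows that, for finitely supported weights,
$$
\operatorname{Var}\Big(\sum_th_tv_t\Big)=\sum_{1\le k\le\infty}\|h-L^kh\|^2N_k , \tag{9}
$$
where the coefficient of $N_\infty$ is $2\|h\|^2$. For both $h$ and $\Delta h$, the coefficients are constant over $T\le k\le\infty$. It is therefore enough to bound them for $1\le k\le T$.

Part (a) follows from $\|h-L^kh\|\le k\|\Delta h\|$. Part (b) follows from
$$
\|\Delta h-L^k\Delta h\|^2\le2\|\Delta h\|_\infty\cdot k\|\Delta^2h\|_1
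$$
and $k\le k^2$.

For (c), the sequence $L^kh-h$ is supported on an interval of at most $2T$ integers. Let $t_0$ be its midpoint. Then
$$
\sum_t(t-t_0)(L^kh-h)_t=k\sum_th_t ,
$$
and the sum of $(t-t_0)^2$ over the interval is at most $(2T)^3/12\le T^3$. The Cauchy–Schwarz inequality gives
$$
\|h-L^kh\|^2\ge k^2T^{-3}\Big(\sum_th_t\Big)^2, \tag{10}
$$
which proves (c).

Finally, a linear unbiased estimator of $a'\delta$ has the form $\sum_tl_t'z_t$ with $\sum_tl_t=a$. If the $\Gamma_k$ are symmetric, its variance is $\sum_k\sum_t\|N_k^{1/2}(l_t-l_{t-k})\|^2$, with the same convention at $k=\infty$. Applying (10) to each coordinate of $N_k^{1/2}l_t$ bounds this below by $a'V_Ta$. ∎

**Proof of Theorem 1.** Take $Q$ from Lemma 1. The coordinates of $QX$ are jointly Gaussian and uncorrelated, hence independent. They have mean $\delta$ because the rows of $Q$ sum to one. The sample mean is unchanged because the columns sum to one.

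Jensen's inequality gives $\|QX\|\le\|X\|$, so the sample variance does not increase. The rejection event for $X$ is thus contained in the rejection event for $QX$. Now apply (4) to $QX$. If all variances of $QX$ vanish, that event has probability zero. ∎

**Proof of Theorem 2.** By (2), the $\widehat\delta_j$ are Gaussian with mean $\delta$. They are combinations with nonnegative weights of disjoint sets of increments. Under Assumption 1 their covariances are therefore nonpositive, and Theorem 1 applies. For i.i.d. errors, and for i.i.d. increments, the $\widehat\delta_j$ are i.i.d., so the coverage is exact.

For (ii), apply (i) to each component of $A_\theta y_t$, which has slope zero. The last statement follows from the union bound. ∎

**Proof of Theorem 3.** For weights $g$ and $h$, put
$$
C(g,h)=\operatorname{Cov}\Big(\sum_tg_tv_t,\sum_th_tv_t\Big)=\sum_{s,t}g_sh_t\Gamma_{t-s}.
$$
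Reversing both weight sequences by $t\mapsto T-t$ transposes this matrix. Also $\phi_j(T-t)=(-1)^{j+1}\phi_j(t)$. There are two consequences:

- $C(\phi_1,\phi_1)$ and all $C(\phi_{2i},\phi_{2j})$ are symmetric, so they depend only on the matrices $\Gamma_k+\Gamma_k'$.
- Each $C(\phi_1,\phi_{2j})$ is skew-symmetric, and it vanishes if all $\Gamma_k$ are symmetric.

Let $Z=\sum_t\phi_1(t)v_t$ and $Y_j=\sum_t\phi_{2j}(t)v_t$. Let $E_\nu$ be the matrix with columns $\phi_2,\phi_4,\dots,\phi_{2\nu}$. These columns are orthonormal and each sums to zero. By Assumption 2 and Lemma 2,
$$
\operatorname{Var}\big((Y_1',\dots,Y_\nu')'\big)=\int(E_\nu'\Omega_\rho E_\nu)\otimes H(d\rho)\succeq I_\nu\otimes\int(\phi_1'\Omega_\rho\phi_1)H(d\rho)=I_\nu\otimes\operatorname{Var}(Z).
$$
The matrix $\operatorname{Var}(Z)$ is nonsingular, because $\phi_1'\Omega_\rho\phi_1$ is positive and continuous on $[0,1]$.

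Since $W=\nu Z'(\sum_jY_jY_j')^{-1}Z$, Lemma 3 proves the inequality in (i). For a random walk, $Z,Y_1,\dots,Y_\nu$ are i.i.d., and $W$ has exactly Hotelling's distribution.

For (ii), the infimum in (6) is at most $W(\theta)$ at the given ratio vector. That value is the statistic $W$ for the series $A_\theta y_t$. ∎

**Proof of Theorem 4.** *Case 1.* Up to sign, $\Delta w$ is the vector of least squares weights on the levels in a group. Hence $\|\Delta w\|^2=12/(G^3-G)\le16/G^3$. Since $T/G\le3K/2$, Lemma 4 gives
$$
\operatorname{Var}(\widehat\delta_j)\le16(T/G)^3V_T\le54K^3\sigma_*^2 .
$$
The first bound now follows from $(K-1)S^2\le\sum_j(\widehat\delta_j-\delta)^2$ and Jensen's inequality.

For the second bound, let $t_k$ be a Student variable. Then $k/(k+t_k^2)$ has the Beta$(k/2,1/2)$ distribution. The ratio of its density to the Beta$(k/2,1)$ density is increasing, so its distribution function at $x$ is at most $x^{k/2}$. Hence $t_{k,\alpha}^2\le k(\alpha^{-2/k}-1)$.

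With $k=K-1\ge\log(1/\alpha)$, this gives $t_{K-1,\alpha}^2\le(K-1)(e^2-1)$. The expected length is then at most $38K^{3/2}\sigma_*$. Finally, $K\le1.8\log(1/\alpha)$ when $\alpha\le0.08$.

*Case 2.* We have $\|\Delta\phi_j\|\le\pi j/T$ and $(\sum_t\phi_1(t))^2=(2/T)\cot^2(\pi/(2T))\ge T/2$. Thus $T^3\|\Delta h_j\|^2\le2\pi^2j^2$, and Lemma 4 yields
$$
\operatorname{Var}(\widetilde\beta)\preceq2\pi^2V_*,\qquad E\widetilde V\preceq8\pi^2\nu^2V_* .
$$

Write $\|b\|_*^2=b'V_*^{-1}b$ and $J=\operatorname{tr}(V_*^{-1}\widetilde V)$, so that $\widetilde V\preceq JV_*$. If $\widetilde V$ is replaced by $V_*$ in $W(\theta)$, the result is the squared $\|\cdot\|_*$-distance from $\widetilde\beta$ to the kernel of $A_\theta$. Hence, for every $\theta$ with $R\theta=r$,
$$
\sqrt{JW(\theta)}\ge d-\|\widetilde\beta-\beta\|_* .
$$
If the test does not reject, then $d\le\|\widetilde\beta-\beta\|_*+\sqrt{c_\alpha J}$. The second moment of the right side is at most $2(4\pi^2n+16\pi^2n\nu^2c_\alpha)$. Markov's inequality completes the proof. ∎

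**Proof of Theorem 5.** Let $M=[\min(s,t)]_{s,t=1}^T$. The covariance matrix under $P_{\delta,\tau}$ is $\Sigma=I+\tau^2M$.

*(i)* The determinant of $\Sigma$ is the product of the one-step prediction variances $1+p_t$, where $p_1=\tau^2$ and $p_{t+1}=\tau^2+p_t/(1+p_t)$. Since $\tau^2\le e^\tau+e^{-\tau}-2$, induction gives $p_t\le e^\tau-1$. Hence $\det\Sigma\le e^{\tau T}$.

Let $\mathbf t=(1,\dots,T)'$, so that $\mathbf t'M^{-1}\mathbf t=T$. For every $x\in\mathbb R^T$ and $\tau>0$,
$$
(x-\delta\mathbf t)'\Sigma^{-1}(x-\delta\mathbf t)=\min_g\big\{\|x-\delta\mathbf t-g\|^2+\tau^{-2}g'M^{-1}g\big\}\le\|x\|^2+\delta^2T/\tau^2 ,
$$
as is seen by taking $g=-\delta\mathbf t$. Therefore, at every sample point,
$$
\frac{dP_{0,0}}{dP_{\delta,\tau}}\le\exp\Big(\frac{\tau T}2+\frac{\delta^2T}{2\tau^2}\Big).
$$

For $\delta=b\sigma_*\neq0$, choose $\tau=(2\delta^2)^{1/3}$. Since $\sigma_*^2\le16/T^3$, the exponent is at most $\frac34(32b^2)^{1/3}\le2.4|b|^{2/3}$. Combining this with $P_{\delta,\tau}(\delta\notin\mathcal C)\le\alpha$ proves the first claim. The case $b=0$ is immediate.

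It follows that $P_{0,0}(b\sigma_*\in\mathcal C)\ge1/2$ whenever $|b|\le[\log(1/(2\alpha))/2.4]^{3/2}$. Integrating over $b$, as in Pratt (1961), proves the second claim, because $2.4^{3/2}<4$.

*(ii)* Fix $g>0$ and take $\tau=g/T$. The Kullback–Leibler divergence of $P_{0,\tau}$ from $P_{0,0}$ is at most $\frac12\tau^2\operatorname{tr}M$, which is bounded in $T$. Events whose probability tends to zero under $P_{0,0}$ therefore also have probability tending to zero under $P_{0,\tau}$. So the given tests still agree with the efficient test with probability tending to one.

The weights of $\widehat\delta$ on the increments sum to one. Under $P_{0,\tau}$ its variance is therefore at least $\sigma_*^2+\tau^2/T\ge\sigma_*^2(1+g^2/16)$. The lower limit of the rejection probability is at least
$$
2\Phi\Big(-\Phi^{-1}(1-\alpha/2)\big/\sqrt{1+g^2/16}\Big).
$$
Now let $g\to\infty$. ∎

**Proof of Theorem 6.** It suffices to show that, for any sequence of admissible processes with $T\to\infty$, there is a subsequence along which the bounds hold.

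Form $V_T$ from the reference sequence as in Lemma 4. It is nonsingular. Both statistics and Assumption 3 are invariant under nonsingular linear transformations, so normalize $V_T=I$.

Each statistic depends on finitely many sums $\sum_th_tv_t$. The weights are either shifts of $w$ or the $h_j$. In both cases $\|\Delta h\|_\infty$ and $\|\Delta^2h\|_1$ are $O(T^{-2})$. Let $\widehat h$ be the Fourier transform of $h$. Lemma 4(a) and (b) give, uniformly over unit vectors $a$,
$$
\int|\widehat h|^2f_a^0=O(1),\qquad\int\lambda^2|\widehat h|^2f_a^0=O(T^{-1}). \tag{11}
$$

*Covariances.* Let $C^0(g,h)$ be the analogue of $C(g,h)$ for the reference sequence. By (7), (11) and the Cauchy–Schwarz inequality, any two of the weight sequences satisfy
$$
|a'\{C(g,h)-C^0(g,h)\}a|\le\kappa\int|\lambda|\,|\widehat g|\,|\widehat h|\,f_a^0=O(T^{-1/2}). \tag{12}
$$
In particular all covariances are bounded. Pass to a subsequence along which they converge.

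*Normality.* Write $a'\sum_th_tv_t=\sum_kc_k'\varepsilon_k$. By (7) and (11),
$$
\sum_k|c_k|^2=O(1),\qquad\sum_k|c_k-c_{k-1}|^2=O(T^{-1}).
$$
Telescoping $|c_k|^2$ gives
$$
\max_k|c_k|^2\le2\Big(\sum_k|c_k|^2\Big)^{1/2}\Big(\sum_k|c_k-c_{k-1}|^2\Big)^{1/2}\to0 .
$$
The same holds for any fixed linear combination of the sums. Thus $\sum_kE|c_k'\varepsilon_k|^3\to0$, and Lyapunov's theorem shows that the sums have a joint Gaussian limit.

*The interval.* By (12) and Lemma 4(c), the limit $X$ of the centered group slopes has nonpositive covariances and variances of at least one. In particular $X\ne0$ almost surely. The portmanteau theorem bounds the upper limit of the noncoverage probability by
$$
P\big(|\overline X|\ge t_{K-1,\alpha}S_X/\sqrt K\big).
$$
For any $\alpha'\in(\alpha,0.083)$, this event is almost surely contained in the rejection event at level $\alpha'$. Theorem 1 bounds its probability by $\alpha'$. Now let $\alpha'\downarrow\alpha$.

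*The Wald statistic.* The symmetry properties of $C$ in the proof of Theorem 3 use only stationarity. So (12) controls all entries of $\operatorname{Var}(\widetilde\delta)$ and of the covariance matrix of the $\xi_j$. The cross-covariances between $\widetilde\delta$ and the $\xi_j$ are skew-symmetric, and they vanish in the symmetric case.

The limit of $(\widetilde\delta-\delta,\xi_1,\dots,\xi_\nu)$ therefore satisfies all conditions of Lemma 3, with $V\succeq I$ by Lemma 4(c). The limit of $\widetilde V$ is almost surely nonsingular, so $W$ converges in distribution. Its limit is dominated by the continuous distribution that defines $c_\alpha$. This gives $\limsup P(W>c_\alpha)\le\alpha$.

The statements about ratios follow as in Theorems 2 and 3. ∎

## References

Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. *Annals of Mathematical Statistics* 20.

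Bakirov, N. K. and Székely, G. J. (2006). Student's $t$-test for Gaussian scale mixtures. *Journal of Mathematical Sciences* 139.

Bunzel, H. and Vogelsang, T. J. (2005). Powerful trend function tests that are robust to strong serial correlation, with an application to the Prebisch–Singer hypothesis. *Journal of Business and Economic Statistics* 23.

Canjels, E. and Watson, M. W. (1997). Estimating deterministic trends in the presence of serially correlated errors. *Review of Economics and Statistics* 79.

Casini, A. (2024). The fixed-$b$ limiting distribution and the ERP of HAR tests under nonstationarity. *Journal of Econometrics* 238; arXiv:2111.14590.

Dufour, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. *Econometrica* 65.

Elliott, G. (2020). Testing for a trend with persistent errors. *Journal of Econometrics* 219.

Fieller, E. C. (1954). Some problems in interval estimation. *Journal of the Royal Statistical Society B* 16.

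Hardy, G. H., Littlewood, J. E. and Pólya, G. (1934). *Inequalities*. Cambridge University Press.

Harvey, D. I., Leybourne, S. J. and Taylor, A. M. R. (2007). A simple, robust and powerful test of the trend hypothesis. *Journal of Econometrics* 141.

Ibragimov, R. and Müller, U. K. (2010). $t$-statistic based correlation and heterogeneity robust inference. *Journal of Business and Economic Statistics* 28.

Müller, U. K. (2008). The impossibility of consistent discrimination between I(0) and I(1) processes. *Econometric Theory* 24.

Müller, U. K. and Watson, M. W. (2008). Testing models of low-frequency variability. *Econometrica* 76.

Müller, U. K. and Watson, M. W. (2022). Spatial correlation robust inference. *Econometrica* 90.

Perron, P. and Yabu, T. (2009). Estimating deterministic trends with an integrated or stationary noise component. *Journal of Econometrics* 151.

Pötscher, B. M. and Preinerstorfer, D. (2018). Controlling the size of autocorrelation robust tests. *Journal of Econometrics* 207.

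Pötscher, B. M. and Preinerstorfer, D. (2019). Further results on size and power of heteroskedasticity and autocorrelation robust tests, with an application to trend testing. *Electronic Journal of Statistics* 13.

Pratt, J. W. (1961). Length of confidence intervals. *Journal of the American Statistical Association* 56.

Riedel, K. S. and Sidorenko, A. (1995). Minimum bias multiple taper spectral estimation. *IEEE Transactions on Signal Processing* 43.

Skrobotov, A. (2022). On robust testing for trend. *Economics Letters* 212.

Sun, Y. (2011). Robust trend inference with series variance estimator and testing-optimal smoothing parameter. *Journal of Econometrics* 164.

Vogelsang, T. J. (1998). Trend function hypothesis testing in the presence of serial correlation. *Econometrica* 66.

Vogelsang, T. J. (2026). Testing hypotheses about ratios of linear trend slopes in systems of equations with a focus on tests of equal trend ratios. arXiv:2602.23482.

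Vogelsang, T. J. and Nawaz, N. (2017). Estimation and inference of linear trend slope ratios with an application to global temperature data. *Journal of Time Series Analysis* 38.

Xu, K.-L. (2016). Multivariate trend function testing with mixed stationary and integrated disturbances. *Journal of Multivariate Analysis* 147.
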